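\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\prd}{\operatorname{pred}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\G}[1]{\mathcal G^{(#1)}}
\newcommand{\OO}{\mathcal O}

\title{2-Stack Sorting is linear, 3-Stack Sorting is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We determine, for every fixed $k$, the complexity of deciding whether a permutation of size $n$ can be sorted with $k$ stacks in series, a machine that goes back to Knuth \cite{Knuth73}.
A greedy algorithm handles one stack.
For two stacks the question stayed open until Pierrot and Rossin \cite{PR14} found a polynomial algorithm, for which they state the bound $\OO(n^5)$.
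We bring this bound down to $\OO(n)$, and our algorithm returns a sorting when there is one (Theorem~\ref{thm:linear}).
We then prove that the problem is NP-complete for every fixed $k\ge 3$ (Theorem~\ref{thm:hard}).
We know of no earlier improvement of their algorithm, and of no earlier hardness result for a fixed number of stacks in series.

\section{Notations and definitions}

Let $\sigma=\sigma_1\dots\sigma_n$ be a permutation, and let $\pos(x)$ be the position of the value $x$.
We say that $x$ is \emph{earlier} than $x'$, and $x'$ \emph{later} than $x$, when $\pos(x)<\pos(x')$.
A set of elements is read as a word, from the earliest to the latest.
It \emph{avoids} $132$ if it has no subword $x\,x'x''$ with $x<x''<x'$.
An element is a right-to-left (RTL) \emph{minimum}, resp.\ \emph{maximum}, of a word if it is smaller, resp.\ larger, than all later elements of that word.
Among the elements earlier than $x$, we denote by $\prd(x)$ the largest one below $x$ and by $\suc(x)$ the smallest one above $x$. They are $0$ and $\infty$ when there is none.

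With stacks $S_1,\dots,S_k$ in series, an operation reads the next element of $\sigma$ into $S_1$, moves the top of some $S_i$ to $S_{i+1}$, or outputs the top of $S_k$.
A \emph{sorting} is a sequence of operations whose output is $1\,2\dots n$.
For $k=2$ we follow \cite{PR14}: the stacks are $H=S_1$ and $V=S_2$, and the three operations are $\rho$, $\lambda$ and $\mu$.
A configuration of the two stacks is \emph{poppable} if $\lambda$ and $\mu$ suffice to output it in increasing order.
Every configuration met during a sorting is poppable, as one sees by ignoring the elements not yet read.

\begin{lem}[\cite{Murphy02,PR13}]\label{lem:pop}
A configuration is poppable if and only if, reading the stacks from bottom to top,
\begin{enumerate}[(i)]
\item $V$ is decreasing,
\item $H$ avoids $132$,
\item there are no $x<x'<x''$ with $x'\in V$, $x,x''\in H$ and $x''$ above $x$.
\end{enumerate}
It is then emptied by performing $\mu$ when its smallest element is on top of $V$, and $\lambda$ otherwise.
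\end{lem}

Besides this lemma, we borrow two ideas from \cite{PR14}.
Small elements can be forgotten at the RTL minima of $\sigma$, and exponentially many configurations can be encoded by the paths of a layered graph.
In \cite{PR14} a layer is a block of a skew decomposition and has up to $9n+2$ vertices, obtained from the quadratic algorithm of \cite{PR13}.
We cut the configurations at their RTL \emph{maxima} instead.
Then four vertices suffice between consecutive layers, and the graph can be updated in constant amortized time.
The way layers are merged and paid for is in the spirit of the algorithm of Rosenstiehl and Tarjan \cite{RT84} for two stacks in parallel.
Running times refer to a RAM with words of $\Theta(\log n)$ bits.

Hardness was known for stacks in parallel.
Even and Itai \cite{EI71} related that machine to the colouring of circle graphs, which Unger \cite{Unger88} proved NP-complete for $k\ge4$ colours.
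We show that stacks in series can be forced to behave like stacks in parallel, which settles $k\ge 4$.
Three stacks need another argument, since $3$-colouring circle graphs is open \cite{BRS24,DFR26} and solvable in quasi-polynomial time \cite{AGLS26}.

Section~\ref{sec:general} replaces the two stacks by a simpler machine and studies its configurations.
Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:complexity} its running time.
Section~\ref{sec:hard}, which can be read independently, deals with $k\ge3$.

\section{General results on two-stack sorting}\label{sec:general}

\subsection{Colourings}

Put $\theta_t=\min\{\sigma_{t+1},\dots,\sigma_n\}$, with $\theta_n=n+1$, and $g_t=\theta_t-1$.
\emph{Time $t$} is the period during which exactly $t$ elements have been read.
These include $1,\dots,g_t$, which we call \emph{dead}.
The other elements already read are \emph{live}; they cannot have been output yet.

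It is not always right to output the dead elements at once, because this may move live elements too early \cite{PR14}.
However, it is enough to remember one of them.

\begin{defn}
A \emph{colouring} at time $t$ is a partition of the live elements into two sets $H$ and $V$, where $H$ may also contain $g_t$, which is then called the \emph{ghost}.
We view it as a configuration, with $H$ ordered by position and $V$ decreasing.
There are three moves.
\begin{itemize}
\item A \emph{slide} transfers the latest element of $H$ to $V$. This element must be smaller than all elements of $V$.
\item A \emph{push} adds $z=\sigma_{t+1}$ to $H$. It requires that
\begin{enumerate}[(P1)]
\item there are no $x\in H$ and $x'\in V$ with $x<x'<z$;
\item there are no $x,x'\in H$ with $x<z<x'$ and $x$ earlier than $x'$.
\end{enumerate}
\item A \emph{purge} immediately follows the push of each RTL minimum of $\sigma$. It deletes all dead elements, except that $g_{t+1}$ stays if it is in $H$.
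\end{itemize}
The ghost is deleted as soon as it is the latest element of $H$.
A colouring is \emph{reachable} if it is obtained by such moves from the empty colouring at time $0$.
\end{defn}

\begin{lem}\label{lem:machine}
Reachable colourings are poppable.
The permutation $\sigma$ is $2$-stack sortable if and only if some colouring at time $n$ is reachable, and moves leading to it give a sorting in linear time.
\end{lem}

\begin{proof}
Sliding $x'$ cannot create a triple $x<x'<x''$ as in (iii), since $x\,x''x'$ would have been a $132$ in $H$.
Conditions (P1) and (P2) say exactly that a push preserves (iii) and (ii).
Deletions are harmless. This proves the first statement.

Given a sorting, imitate each $\rho$ by a push, and each $\lambda$ acting on a live element by a slide.
The colouring remains a part of the real configuration, because the ghost is kept only while a live element lies above it in $H$.
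The real configurations are poppable, so all these moves are allowed.

Conversely, we imitate the moves on the real machine and keep its configuration poppable.
After each move we run the procedure of Lemma~\ref{lem:pop} for as long as it acts on dead elements.
If dead elements then remain, the procedure is about to put a live element on $V$.
So $V$ has no dead element, and the top of $H$ is live and lies above a dead element.

Whenever a live $x$ lies above a dead $d$ in $H$, it also lies above $g_t$.
Indeed, if $d\neq g_t$ then $g_t$ is not yet output, is not in $V$ by (iii), and is not above $x$ by (ii).
Hence dead elements remain exactly when the colouring has a ghost.

A slide is therefore a legal $\lambda$, and it preserves poppability as above.
Suppose that a push creates a triple forbidden by (ii) or (iii).
Only the smallest element of this triple can be dead, and if it is, it can be replaced by the ghost.
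This contradicts (P1) or (P2).
At time $n$ all elements are dead, and they are output in order.
\end{proof}

\subsection{Levels}

Let $y_1>\dots>y_s$ be the RTL maxima of the word of live elements, and let $y_{s+1}=0$.
The \emph{level} $L_j$ is the set of live elements with value in $(y_{j+1},y_j]$.
Its \emph{top} $y_j$ is both its largest and its latest element.
We call $L_s$ the \emph{last} level.

\begin{lem}\label{lem:ascent}
In a reachable colouring, let $x<x'$ be elements of $H$ with $x$ earlier than $x'$.
If $x$ is live, then $x$ and $x'$ are in the same level. If $x$ is the ghost, then $x'\in L_s$.
\end{lem}

\begin{proof}
Otherwise let $y$ be the top of the level of $x$, or $y=y_s$ if $x$ is the ghost.
Then $y$ is later than $x'$ and $x<y<x'$, so the push of $y$ violated (P2).
\end{proof}

The \emph{tail} of a level is its longest increasing suffix.
If the level avoids $132$, its tail starts at its smallest element.
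It will turn out that a level is always coloured in one of two ways.

\begin{defn}
A level $L$ is in the \emph{position state} $p$ if $L$ avoids $132$ and $V\cap L=\{x\in L:\pos(x)>p\}$ is contained in the tail.
It is in the \emph{value state} $v$, for an element $v\in L$ other than the top, if $V\cap L=\{x\in L: x\le v\}$ and $H\cap L$ avoids $132$.
\end{defn}

\begin{lem}\label{lem:slides}
Consider a reachable colouring.
If $L_s$ is in a value state, there is no ghost and no slide is possible.
If $L_s$ is in a position state, successive slides move exactly the elements of $H$ in the tail of $L_s$, from the latest to the earliest.
In that case, if there is a ghost, all elements of $H$ later than the ghost lie in this tail.
\end{lem}

\begin{proof}
If $H\cap L_s$ is empty, then $y_s\in V$ forbids any slide.
Otherwise the latest element of $H$ is in $L_s$ by Lemma~\ref{lem:ascent}.
It can slide if and only if it is smaller than all of $V\cap L_s$, which gives the statements on slides.

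The elements of $H$ later than the ghost lie in $L_s$.
They increase by (ii), and they are smaller than all of $V$ by (iii).
This is impossible in a value state, where $y_s$ would be one of them.
In a position state they form, together with $V\cap L_s$, an increasing suffix of $L_s$.
\end{proof}

The next lemma describes what happens when a new element falls inside a level.

\begin{lem}\label{lem:cut}
Let $L$ be a level avoiding $132$, which $z$ cuts into nonempty sets $L^-=\{x\in L:x<z\}$ and $L^+=\{x\in L:x>z\}$.
Let $m$, $a$ and $\ell$ be the smallest, the largest and the latest element of $L^-$.
Let $u$ be the smallest element of $L^+$ later than $a$.
\begin{enumerate}[(a)]
\item If $u$ is later than $m$, then $u$ directly follows $\ell$ in the tail, and the elements of $L^+$ earlier than $u$ are earlier than all of $L^-$.
\item A position state satisfies (P1) and (P2) for all $x,x'\in L$ if and only if $u$ is later than $m$ and one of the following holds:
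\begin{enumerate}[(I)]
\item $V\cap L$ is the set of elements of $L$ later than $\ell$;
\item $V\cap L$ is the tail, and $\suc(m)>\ell$.
\end{enumerate}
\end{enumerate}
In both cases $V\cap L^+$ is the set of elements of $L$ later than $\ell$.
The set $V\cap L^-$ is empty in case (I), and is $\{x\in L^-:x\le\ell\}$ in case (II).
\end{lem}

\begin{proof}
(a) The tail starts at $m$, so it contains $\ell$ and $u$.
Its elements in $L^-$ come first and end with $\ell$. The next one is $u$, by minimality.
Suppose that $x\in L^+$ is earlier than $u$ and later than the earliest element $d$ of $L^-$.
If $x$ is earlier than $a$, then $d\,x\,a$ is a $132$.
Otherwise $x>u$, and $a\,x\,u$ is a $132$.

(b) Assume (P1) and (P2).
We have $u\in V$: by (P2) if $a\in H$, and because $V\cap L$ is a suffix if $a\in V$.
So $u$ is in the tail, and (a) applies.
If $V\cap L^-$ is empty, we are in case (I).
Otherwise (P1) gives $m\in V$, so $V\cap L$ is the tail and $\ell=\max(V\cap L^-)$.
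Then (P1) says that no element of $L$ earlier than $m$ is smaller than $\ell$, that is, $\suc(m)>\ell$.

Conversely, (P1) is clear in both cases.
Condition (P2) holds because, by (a), all of $H\cap L^+$ is earlier than all of $L^-$.
\end{proof}

\section{An iterative algorithm}\label{sec:algo}

\subsection{The sorting graph}

The graph $\G t$ has four vertices $0,1,2,3$, called \emph{ports}, before the first level, between any two consecutive levels, and after the last level.
An edge of the level $L_j$ goes from a port before $L_j$ to a port after it, and it is labelled by a state of $L_j$.
We speak of \emph{value edges} and \emph{position edges}.

Each level is \emph{soft} or \emph{hard}, and the last level is soft.
A position edge of a soft level \emph{stands for} its own state and for all position states in which $V$ is larger.
Any other edge stands for its own state only.
Position edges of the last level may be \emph{marked}.

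A \emph{path} starts at port $0$ before $L_1$ and goes through all levels.
It describes the colourings obtained by choosing, for each of its edges, a state that this edge stands for.
The ghost is present when the last edge is marked and $H\cap L_s$ contains an element later than $g_t$.
We maintain three properties.
\begin{enumerate}[(G1)]
\item The paths describe exactly the reachable colourings at time $t$.
\item Every edge can be reached from port $0$ before $L_1$.
\item In a hard level, the edges that put the top in $V$ all have the same state and end in $\{1,2,3\}$. All other edges of the graph end at port $0$.
\end{enumerate}
Among parallel position edges with the same mark we keep only one, with the largest $p$.
This does not change the colourings described, and it leaves a bounded number of position edges in each level.
The graph $\G0$ has no level.

\subsection{From step $t$ to step $t+1$}

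Let $z=\sigma_{t+1}$, and let $j$ be the number of tops larger than $z$.
Write $L^-$ and $L^+$ for the parts of $L=L_j$ below and above $z$; both are empty if $j=0$.
After the push the levels are
\[
L_1,\ \dots,\ L_{j-1},\ L^+,\ \ L^-\cup L_{j+1}\cup\dots\cup L_s\cup\{z\}.
\]
By Lemma~\ref{lem:ascent}, condition (P2) can fail in only two ways: either $x\in L^-$ and $x'\in L^+$, or $x$ is the ghost and $j=s$.

\subsubsection{Case where $z$ is smaller than all live elements}\label{sec:new}

The push is allowed if and only if there is no ghost.
So we replace each marked edge $p$ by an unmarked edge $\min(p,\pos(g_t))$, which is a position state by Lemma~\ref{lem:slides}.
The level $L_s$ stays soft.
We add the soft level $\{z\}$, with one position edge from $0$ to $0$, which puts $z$ in $H$.

In all other cases we first split $L$, if $L^-$ is nonempty, and we then merge.

\subsubsection{Splitting a level}\label{sec:split}

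We keep the states of $L$ that satisfy (P1) and (P2) inside $L$.
We replace $L$ by the hard level $L^+$, followed by a temporary layer for $L^-$.
Let $a=\max L^-$.

A value edge $v<a$ is deleted, since $a$ and $y_j$ violate (P2).
A value edge $v>a$ becomes a value edge of $L^+$.
A value edge $v=a$ becomes a position edge putting all of $L^+$ in $H$.
These edges keep their ports.
If there is at least one of them, $L^-$ receives an edge from $0$ to $0$ putting all of $L^-$ in $V$.

For the position edges we use Lemma~\ref{lem:cut} and its notation.
If $u$ is earlier than $m$, they are all deleted.
Otherwise a position edge $p$ stands for a state of type (I) or (II) under the following conditions:
\[
\begin{array}{c|c|c}
 & \text{type (I)} & \text{type (II)}\\ \hline
L\text{ soft} & \pos(\ell)\le p & \suc(m)>\ell\\
L\text{ hard} & \pos(\ell)\le p<\pos(u) & \suc(m)>\ell\text{ and }p<\pos(m)
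\end{array}
\]
For each edge from $\varepsilon$ to $\varepsilon'$, and each type that it stands for, we create two edges.
The first is the position edge $\pos(\ell)$ of $L^+$, from $\varepsilon$ to a port $\pi$.
The second is an edge of $L^-$ from $\pi$ to $\varepsilon'$, carrying the colouring of $L^-$ given by Lemma~\ref{lem:cut}.
The port $\pi$ is chosen as follows.
\begin{itemize}
\item If $L$ is soft, then $\pi=1$ for type (I) without a ghost, $\pi=2$ for type (I) with a ghost, and $\pi=3$ for type (II).
The ghost is present in type (I) when the edge is marked and $\ell$ is later than $g_t$. We then mark the edge of $L^-$.
\item If $L$ is hard, then $\pi=\varepsilon'$.
\end{itemize}
By (G3), the edge of $L^-$ depends only on $\pi$, and we keep one copy of it.
Hence no unwanted path is created.
In both types $H\cap L^+$ is disjoint from the tail, so the ghost cannot violate (P2), by Lemma~\ref{lem:slides}.

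\subsubsection{Merging levels}\label{sec:merge}

Let $M_1,\dots,M_r$ be the \emph{pieces} $L^-,L_{j+1},\dots,L_s$, where $L^-$ is omitted if it is empty.
Let $M$ be their union.
Condition (P2) now holds, and it remains to impose (P1).
For live $x$, it says that $V\cap M$ is an initial segment of $M$ in the order of values.
The case of the ghost follows: when there is a ghost, some element of $H\cap M$ is smaller than all of $V$, by (iii).

Call an edge of $M_i$ an \emph{$H$-edge} if it stands for the colouring $M_i\subseteq H$, and a \emph{$V$-edge} if it stands for $M_i\subseteq V$.
An edge of $L^-$ that is neither is treated as the value edge $\ell$.
In a level with top $y$ and minimum $m$, a position edge $p$ is an $H$-edge when $p\ge\pos(y)$.
It is a $V$-edge when $\suc(m)>y$ (the level is increasing) and, in addition, the level is soft or $p<\pos(m)$.
No other position state is useful here, since it has the top in $V$ and a smaller element in $H$.

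For a port $\varepsilon$ before $M_1$, let $\alpha_i(\varepsilon)$ be the port reached from $\varepsilon$ through $H$-edges of $M_1,\dots,M_i$, if there is one.
In particular $\alpha_0(\varepsilon)=\varepsilon$.
By (G3) and the construction of the edges of $L^-$, this port is unique, and
\begin{equation}\label{eq:alpha}
\text{each $\alpha_i$ is a restriction of the identity, or takes only the value $0$.}
\end{equation}
Let $B_i$ be the set of ports from which one can go through $M_i,\dots,M_r$ using $V$-edges only.
The set $B_{r+1}$ contains all four ports.

We replace the pieces by the soft level $M\cup\{z\}$, with the following edges from $\varepsilon$ to $0$:
\begin{enumerate}[(a)]
\item for each $H$-edge of $M_r$ leaving $\alpha_{r-1}(\varepsilon)$, a position edge putting the whole level in $H$, marked if the ghost is present;
\item the value edge $\max M_i$, whenever $\alpha_{i-1}(\varepsilon)\in B_i$;
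\item the value edge $v$, whenever $M_i$ has a value edge $v$ from $\alpha_{i-1}(\varepsilon)$ to a port of $B_{i+1}$.
\end{enumerate}
These are the three possibilities for the initial segment $V\cap M$: it is empty, it ends with a piece, or it ends inside a piece.

\subsubsection{Purging}\label{sec:purge}

If $z$ is a RTL minimum of $\sigma$, then Section~\ref{sec:new} applies and a purge follows.
Let $g=g_{t+1}$, and let $L$ be the last level whose top exceeds $g$.
If there is none, the graph becomes $\G0$.
Otherwise we keep the edges of $L$ that can be continued through all the following levels, and we delete those levels.

We then delete the dead elements of $L$, make $L$ soft, and let all its edges end at $0$.
A position edge keeps its label, and it is marked if $g$ was in $L$.
A value edge $v>g$ is unchanged.
A value edge $v\le g$ becomes a position edge putting the whole level in $H$, marked if $v<g$.
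These marks are right by Lemma~\ref{lem:ascent}: if $g\in H$, then the elements of $H$ later and larger than $g$ are in the level of $g$.

\medskip
\begin{algorithm}[H]
\KwData{a permutation $\sigma$ of size $n$}
\KwResult{whether $\sigma$ is $2$-stack sortable}
\For{$z=\sigma_1,\dots,\sigma_n$}{
  \eIf{$z$ is smaller than all live elements}{
    add the level $\{z\}$ (Section~\ref{sec:new})\;
    \lIf{$z$ is a RTL minimum of $\sigma$}{purge (Section~\ref{sec:purge})}
  }{
    \lIf{$L^-\ne\varnothing$}{split (Section~\ref{sec:split})}
    merge (Section~\ref{sec:merge})\;
    \lIf{the last level has no edge}{\Return \texttt{false}}
  }
}
\Return \texttt{true}\;
\caption{\emph{isSortable}}\label{algo}
\end{algorithm}

\begin{lem}\label{lem:correct}
Algorithm~\ref{algo} maintains (G1)--(G3) and returns the correct answer.
\end{lem}

\begin{proof}
Each step keeps exactly the colourings that allow the push, and applies the push and the possible purge to them.
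The new last level is soft, so by Lemma~\ref{lem:slides} the subsequent slides are accounted for. This gives (G1).
Every new edge leaves a port that is still reachable, which gives (G2).
Property (G3) holds by construction.

The new labels satisfy the conditions on $132$ in the definition of states.
Indeed, an edge created by a merge lies on a path, so it belongs to a poppable colouring.
Every other new state is trivial or inherits the condition from an old one.

By (G2), a path exists if and only if the last level has an edge, or there is no level.
We conclude with Lemma~\ref{lem:machine}.
\end{proof}

For example, take $\sigma=2435761$.
At time $3$ the hard level $\{4\}$ has an edge to port $0$ with $4\in H$, and edges to ports $1$ and $3$ with $4\in V$.
The soft level $\{2,3\}$ has the value edge $2$ from ports $0$ and $3$, and an $H$-edge from port $1$.
After the pushes of $5$ and $7$ there is a single level, whose only edges are the value edges $2$ and $4$.
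The push of $6$ has $a=5$ and deletes both, so $\sigma$ is not sortable.

\section{Complexity Analysis}\label{sec:complexity}

All values $\prd(x)$ and $\suc(x)$ are found in linear time by deleting $\sigma_n,\sigma_{n-1},\dots$ from the doubly linked list $1,\dots,n$.
The levels are kept on a stack, and $j$ is found by scanning it from $L_s$.
The set $L^-$ is nonempty exactly when $j\geq1$ and $\prd(z)$ is live and larger than $y_{j+1}$. In that case $a=\prd(z)$.

Each push creates at most two layers.
So the total number of pieces merged and of levels deleted is $\OO(n)$, and a constant cost for each of them is affordable.
Two things remain: handling the value edges, which may be numerous, and finding $m$, $u$ and $\ell$.

\begin{lem}\label{lem:values}
All operations on value edges take total time $\OO(n)$.
\end{lem}

\begin{proof}
The value edges of a level all end at port $0$.
For each port $\varepsilon$, we store the labels of those leaving $\varepsilon$ in increasing order, as a list $T_\varepsilon$ of pointers to \emph{bundles}.
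A bundle is a nonempty linked list of labels, and it may be shared by several ports of the same level.

A split or a purge removes the labels up to some bound from all four lists.
Each such label is examined at most four times before it disappears.
A purge may also drop the lists altogether, at no cost.

In a merge, the new list $T_\varepsilon$ is a concatenation, for $i=r,\dots,1$, of single labels and of the lists $T_{\alpha_{i-1}(\varepsilon)}$ of those levels $M_i$ for which $0\in B_{i+1}$.
We use \eqref{eq:alpha}.
If $\alpha_{i-1}$ is a restriction of the identity, each list of $M_i$ is used at most once, and it is attached in constant time.
Otherwise only $T_0$ is used.
We then join its bundles into one, charging the work to the pointers that disappear, and we create at most four pointers to the result.
Altogether a merge creates $\OO(r)$ labels and pointers.
\end{proof}

For the second task we use the incremental set-splitting structure of Imai and Asano \cite{IA87}, which builds on \cite{GT85}.
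It maintains a list divided into consecutive blocks, under three operations: insert a new element next to a given one in its block, split a block at a given element, and find the block containing a given element.
Any on-line sequence of $N$ such operations takes time $\OO(N)$.

\begin{lem}\label{lem:forest}
All the elements $m$, $u$ and $\ell$ needed by the algorithm are found in total time $\OO(n)$.
\end{lem}

\begin{proof}
They are needed only in levels that have a position edge.
When a split produces no edge of type (I) or (II), we \emph{discard} the elements of $L^-$.
The other live elements are \emph{kept}.

We claim that a level containing a discarded element $d$ has only value edges, all with $v\ge d$.
When $d$ is discarded, $L^-$ has only a $V$-edge, so the merge produces only value edges $a\geq d$.
A later split either leaves $d$ in $L^+$, where these edges are unchanged, or repeats this situation.
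In a later merge the piece containing $d$ has no $H$-edge and no $V$-edge, so only its own value edges survive.
A purge that spares $d$ does not change them. This proves the claim.

Thus a level with a position edge is entirely kept.
Tops are also kept, since a discarded element is followed by a larger one.
We maintain the kept elements in a sorted doubly linked list.
The minimum of an entirely kept level $L_i$ is the element that follows $y_{i+1}$ in this list, or the first element if $i=s$.
A new element $z$ is inserted after $a$ if $L^-$ is nonempty and kept.
Otherwise it is inserted after $y_{j+1}$, or at the front if $j=s$.

The \emph{parent} of a kept element $x$, other than a top, is the smallest live element that is larger and later than $x$.
It lies in the level of $x$. It is kept, because discarding it would also have discarded $x$.
The children of an element decrease from the earliest to the latest.
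We store them in this order, in a doubly linked list which is also a block of the set-splitting structure.
In a split, $u$ is the parent of $a$, so it is obtained by one find.

Suppose that $u$ is later than $m$.
By Lemma~\ref{lem:cut}(a), the children of $u$ in $L^-$ are exactly the RTL maxima of $L^-$.
They form the end of the list of $u$, from $a$ to $\ell$.
In particular $\ell$ is the last child of $u$.

It remains to update the lists.
The push of $z$ makes $z$ the parent of the RTL maxima of $L^-$ and of the tops $y_{j+1},\dots,y_s$, and it changes no other parent.
If $L^-$ is nonempty and kept, then $u$ is later than $m$. We split the list of $u$ before $a$ and give the final part to $z$.
In all cases we then append $y_{j+1},\dots,y_s$ to the list of $z$.
Discarded or dead elements are removed in increasing order, by walking along the sorted list.
When its turn comes, such an element has no child and is the last child of its parent, if it has one, so one split removes it.
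Each element is appended at most once and removed at most once, so there are $\OO(n)$ operations.
\end{proof}

\begin{thm}\label{thm:linear}
One can decide in time $\OO(n)$ whether a permutation of size $n$ is sortable with two stacks in series, and compute a sorting if it is.
\end{thm}

\begin{proof}
The decision follows from Lemmas~\ref{lem:correct}, \ref{lem:values} and \ref{lem:forest}.

To obtain a sorting, we keep a log.
Each edge created individually points to edges from which it was made.
For a merge we also record the maxima of the pieces, their $H$-edges, and a $V$-edge witnessing each port of each $B_i$.
For a purge we record, in each deleted level, one edge that can be continued from each port having such an edge.
The log has size $\OO(n)$.

We then undo the steps, maintaining a path together with a chosen state for each of its edges.
A value edge $v$ of a merged level is traced back by finding the piece containing $v$, and the log supplies the edges of the other pieces.
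Just before undoing step $t$, we compare the label of the last edge with its chosen state.
The difference is the sequence of slides to perform at time $t$.
Lemma~\ref{lem:machine} turns these moves into a sorting.
\end{proof}

A permutation is pushall sortable, in the sense of \cite{PR13}, if and only if it is sortable after a new minimum has been appended to it \cite[Section 2.2]{PR13}.
So this property too can be decided in linear time.

\section{Three stacks or more}\label{sec:hard}

\subsection{From intervals to permutations}

Two intervals of the real line \emph{cross} if they overlap and neither contains the other.

\begin{defn}
A \emph{diagram} is a finite family of intervals with distinct endpoints, each of them declared \emph{rigid} or \emph{free}.
A \emph{$k$-schedule} cuts each free interval into one or more \emph{segments}, at distinct new points; a rigid interval is a single segment.
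It gives each segment a colour in $\{1,\dots,k\}$, so that colours increase from left to right along each interval and no two segments of the same colour cross.
\end{defn}

A segment of colour $c$ will be a stay in the stack $S_c$.
To make an interval rigid, we replace it by a permutation that keeps all the other stacks busy.

\begin{lem}\label{lem:blocks}
For each $k$ there are permutations $R$ and $C$ with the following properties.
\begin{enumerate}[(a)]
\item $C$ is sortable with $k$ stacks.
For each $c$, there is a sorting of $R$ in which, at some moment, all of $R$ is in $S_c$.
\item In every sorting of $C$, some element is output before the last one is read.
\item In every sorting of $R$, there are an element $e$ and an index $c$ such that $e$ enters $S_c$ no later than the last reading, and leaves $S_c$ no earlier than the first output.
\end{enumerate}
\end{lem}

\begin{proof}
An order on a grid $A_1\times\dots\times A_d$ of integers is \emph{lex-monotone} if it is lexicographic for some order of priority of the coordinates and some direction on each coordinate.
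Fishburn and Graham \cite{FG93} (see also \cite{BST}) proved that, given $d$ and $q$, every linear order on $\{1,\dots,N\}^d$ is lex-monotone on some subgrid of side $q$, provided $N$ is large enough.

Consider the lex-monotone orders with priority $1,\dots,d$.
Let $\varphi_i$ be the operation that reverses the directions of coordinates $i,\dots,d$.
One stack can perform $\varphi_i$, by reversing each maximal run of elements that share their first $i-1$ coordinates.
The $\varphi_i$ are commuting involutions, and they are independent.

Both $R$ and $C$ have the points of $\{1,\dots,N\}^d$ as elements, with $N$ large and with positions in the usual lexicographic order.
For $R$ we take $d=k$, and we obtain the order of values by applying $\varphi_1\cdots\varphi_k$.
For $C$ we take $d=k+1$ and apply $\varphi_2\cdots\varphi_{k+1}$.
The $k$ operations can be assigned to the $k$ stacks in any way.
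Giving $\varphi_1$ to $S_c$ proves (a).

Now consider any sorting.
Applying the theorem of Fishburn and Graham $k-1$ times, we find a subgrid of side $2k+1$ that leaves each stack in a lex-monotone order.
A stack cannot turn an input $x,y,z$ into $z,x,y$, and this has two consequences on the subgrid.

First, a stack cannot give a coordinate $i'$ priority over a coordinate $i$ that preceded it.
Otherwise, fix the other coordinates, let coordinate $i$ impose the input order $x,y,z$, and let coordinate $i'$ impose the output order $z,x,y$.
Second, a stack cannot reverse a coordinate $i$ without reversing every $i'>i$.
Otherwise, take $x$ before $y$ differing only in coordinate $i'$, and $z$ after them in coordinate $i$.

So each stack performs at most one $\varphi_i$.
By independence, each of the $k$ required operations is performed by exactly one stack, and no other operation is performed.

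Let $e_1,\dots,e_{2k+1}$ be points of the subgrid that differ only in the first coordinate, listed in input order.
Only $\varphi_1$ changes their order.
A stack that preserves their order releases each of them before it receives the next.
Hence, over $h$ consecutive such stacks, the $i$-th of these points leaves the last stack before the $(i+h)$-th enters the first.
For $C$, this shows that $e_1$ is output before $e_{k+1}$ is read.
For $R$, let $S_c$ be the stack performing $\varphi_1$.
Applying the same remark to the stacks before $S_c$ and to those after $S_c$ gives (c) with $e=e_{k+1}$.
\end{proof}

\begin{lem}\label{lem:diagram}
For fixed $k$, one can build from a diagram $D$, in polynomial time, a permutation that is sortable with $k$ stacks in series if and only if $D$ has a $k$-schedule.
\end{lem}

\begin{proof}
Between any two consecutive endpoints of $D$, add a short interval called a \emph{checkpoint}.
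Replace each free interval by one element, each rigid interval by a copy of $R$, and each checkpoint by a copy of $C$.
Order these blocks in position by their left endpoints, and in value by their right endpoints.

Given a schedule, sweep the line from left to right.
Keep each block in the stack named by the colour of its current segment.
Segments of one colour do not cross, so a block is on top of its stack when its segment ends.
By Lemma~\ref{lem:blocks}(a), a copy of $R$ can be brought into its stack and later output, and a copy of $C$ can be passed through, without touching what lies below.
This gives a sorting.

Conversely, take a sorting. It restricts to a sorting of each block.
By Lemma~\ref{lem:blocks}(b), there is a moment $\tau_i$ at which the $i$-th checkpoint has begun to be output but is not completely read.
At $\tau_i$, the blocks of all left endpoints before this checkpoint have been read, and those of later left endpoints have not been touched.
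Likewise the blocks of all right endpoints before it have been output, and no element has been output from those of later right endpoints.
In particular $\tau_1<\tau_2<\cdots$.

Represent a free interval by the successive stays of its element in $S_1,\dots,S_k$.
Represent a rigid interval by the stay of $e$ in $S_c$ given by Lemma~\ref{lem:blocks}(c).
The $\tau_i$ separate the endpoints of these time intervals, so these endpoints come in the same order as in $D$.
Two stays in the same stack never cross, so we have a schedule.
\end{proof}

\subsection{Gadgets for three stacks}

In this subsection $k=3$.
We write $x^-$ and $x^+$ for the left and right endpoints of an interval $x$.
To \emph{replace} an endpoint by a word means to place the listed endpoints, in that order, in a very small neighbourhood of it.
New intervals named $x$ or $y$ are free, and all other new intervals are rigid.
We use the following observation.
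\begin{itemize}
\item[$(\star)$] If a rigid interval $f$ crosses $x$, then $x$ does not have the colour of $f$ at the endpoint of $f$ that it contains.
\end{itemize}
Reflecting the line and exchanging the colours $1$ and $3$ maps schedules to schedules.

\begin{lem}\label{lem:lists}
Let $w$ be a rigid interval of a diagram and let $\gamma$ be a colour.
One can add a bounded number of intervals so that a schedule extends to them if and only if $w$ does not have colour $\gamma$.
\end{lem}

\begin{proof}
To \emph{guard} an endpoint $e$ of a free interval $x$, replace it by $a^-b^-c^-\,e\;a^+b^+c^+$.
The intervals $a,b,c$ cross pairwise, so they use all three colours.
By $(\star)$, $x$ has colour at least $2$ after a guard of $x^-$, and at most $2$ before a guard of $x^+$.

Both guards allow $x$ to have colour $2$ outside them.
At $x^-$, colour $a,b,c$ with $2,1,3$, and let $x$ change from $1$ to $2$ between $a^+$ and $b^+$.
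At $x^+$, use the reflected colouring.

For $\gamma=2$, replace an endpoint $e$ of $w$ by $x^-\,e\;x^+$, and guard both ends of $x$.
Then $x$ has colour $2$ at $e$, and this is the only constraint on $w$.

For $\gamma=1$, replace $w^+$ by $b^-c^-x^-w^+b^+c^+x^+$, and guard $x^+$.
The intervals $w,b,c$ cross pairwise.
If $w$ has colour $1$, then $x$ has colour at least $2$ at $w^+$.
One of $b,c$ has colour $2$, so $x$ has colour $3$ at its right endpoint.
This contradicts the guard.
If $w$ does not have colour $1$, colour $w,b,c$ with $2,1,3$ or with $3,2,1$.
Let $x$ change from $1$ to $2$ after the interval of colour $2$ ends and before the interval of colour $1$ ends.

The case $\gamma=3$ follows by reflection.
\end{proof}

We may therefore give each rigid interval a \emph{list} of allowed colours.
A \emph{wire} is a rigid interval with list $\{1,3\}$.
The next gadget carries a constraint between two distant wires using colour $2$ only, so it is not obstructed by other wires.

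Let $e<\bar e$ be endpoints of two wires $w$ and $\bar w$.
A \emph{link} replaces $e$ and $\bar e$ respectively by
\[
b^-\,e\;f^-h^-b^+x^-h^+y^-f^+
\qquad\text{and}\qquad
\bar f^-x^+\bar h^-y^+\bar b^-\bar h^+\bar f^+\,\bar e\;\bar b^+ .
\]
The lists are $\{1\}$ for $f$, $\{1,2\}$ for $h$, $\{3\}$ for $\bar f$, and $\{2,3\}$ for $\bar h$.

\begin{lem}\label{lem:link}
No schedule gives colour $3$ to $w$ and colour $1$ to $\bar w$.
Every other colouring of $w,\bar w$ extends to the link, in such a way that $x$ and $y$ have colour $2$ between the two neighbourhoods.
\end{lem}

\begin{proof}
Suppose that $w$ has colour $3$ and $\bar w$ has colour $1$.
Then $b$, which crosses $w$ and $f$, has colour $2$, and so $h$ has colour $1$.
By reflection $\bar h$ has colour $3$.
By $(\star)$, $x$ has colour at least $2$ at $h^+$ and at most $2$ at $\bar f^-$.
So it has a segment of colour $2$ containing both points.
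Similarly $y$ has a segment of colour $2$ containing $f^+$ and $\bar h^-$.
These segments overlap, while $h^+\notin y$ and $\bar h^-\notin x$.
Hence they cross, a contradiction.

Now suppose that $w$ has colour $1$.
Colour $b,h,\bar b,\bar h$ with $3,2,2,3$, and give colour $2$ to all of $y$.
Let $x$ change from $1$ to $2$ between $y^-$ and $f^+$.
The first segment of $x$ lies inside $f$, and the second lies inside $y$, so no two segments of the same colour cross.
The case where $\bar w$ has colour $3$ follows by reflection.
\end{proof}

Before attaching a link to an endpoint, we may put a short new wire around that endpoint and attach the link to the right end of the new wire instead.
The two wires cross, so they have opposite colours.
Thus a link can forbid any one prescribed pair of colours on two wires.

\subsection{The reduction}

\begin{thm}\label{thm:hard}
For every fixed $k\ge3$, deciding whether a permutation is sortable with $k$ stacks in series is NP-complete.
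\end{thm}

\begin{proof}
A sorting has $(k+1)n$ operations, so the problem is in NP.
By Lemma~\ref{lem:diagram}, it suffices to show that the existence of a $k$-schedule is NP-hard.
When all intervals are rigid, a $k$-schedule is a proper $k$-colouring of the circle graph defined by the crossings.
For $k\ge4$ this problem is NP-complete \cite{Unger88}.

For $k=3$ we reduce from $3$-SAT with a planar variable--clause incidence graph, which is NP-complete \cite{Lich82}.
By repeating literals, we may assume that every clause has exactly three.

\emph{The drawing.}
A planar graph can be drawn in polynomial time, without crossings, with its vertices on a horizontal line and each edge made of at most two arcs, each on one side of the line \cite{KW02}.
Parallel edges are drawn side by side.
The edges leaving a vertex on one side can be made to leave it on the other side, by letting them cross the line just next to the vertex.
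We do this first upwards and then downwards.
Every edge now consists of lower and upper arcs in alternation, starts and ends with a lower arc, and has at least one upper arc.
Finally we spread each vertex into consecutive points of the line, one for each incident edge.

\emph{The diagram.}
Each lower arc becomes a wire, and these wires do not cross.
Let $w_1,\dots,w_q$, with $q\ge2$, be the wires of an edge, from the variable to the clause.
One colour of each wire is declared \emph{true} and the other \emph{false}.
The true colour is $3$, with two exceptions in which it is $1$.
These are $w_1$ when the literal is negative, and $w_q$ when it ends at the second of the three points of its clause.
We add three kinds of gadgets.
\begin{itemize}
\item Each upper arc becomes a link, which forbids $w_i$ to be false while $w_{i+1}$ is true.
\item For each variable, a short wire covers exactly its points.
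It forces the first wires of its edges to share a colour. The variable is true if this colour is $3$.
\item For each clause, its three points $e_1,e_2,e_3$ are replaced by $c^-e_1\,e_2\,d^-c^+e_3\,d^+$, where $d$ has list $\{1,2\}$.
\end{itemize}
If the three wires of a clause are all false, their colours are $1,3,1$.
Then $c$ and $d$ both need colour $2$, which is impossible.
If exactly one is true, the colours are $(3,3,1)$, $(1,1,1)$ or $(1,3,3)$.
We can then colour $(c,d)$ with $(1,2)$, $(3,2)$ or $(2,1)$ respectively.

\emph{Correctness.}
In a schedule, each clause has a true last wire.
By the links, the first wire of that edge is true, so the clause is satisfied.

Conversely, take a satisfying assignment, and choose one true literal in each clause.
Colour the first wires according to the assignment.
Make the remaining wires true on the chosen edges, and false on the other edges.
Every gadget can then be coloured.
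The long segments of different links have colour $2$, which no wire has, and they do not cross each other because the upper arcs do not cross.
Every other segment of a gadget lies in a small neighbourhood, and can only cross segments that end in this neighbourhood.
Those crossings were checked with the gadget.
So we have a $3$-schedule, and Lemma~\ref{lem:lists} removes the lists.
\end{proof}

\end{document}
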